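\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tame}{\mathrm{tame}}
\newcommand{\wild}{\mathrm{wild}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}

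\title[Base change conductors]{Base change conductors through traces and
permutation lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eriksson, Halle and Nicaise determined the tame and wild parts of the base
change conductor of a Jacobian when the curve acquires good reduction over a
purely wild extension whose action on the special fiber is weakly ramified. We
give a short proof of their theorem. After the ramification points are lifted to
sections, the relevant cohomology group has a basis permuted by the Galois
group, and the theorem reduces to the classical conductor-discriminant formula.
We also derive their general formula for the tame part directly from the
adjunction formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $K$ be a complete discretely valued field with valuation ring $R$ and
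algebraically closed residue field $k$ of characteristic $p\geq 0$. Let $C$ be a
smooth, projective, geometrically connected $K$-curve of genus $g>0$ and index
one, with Jacobian $J$. The Lie algebra of the N\'eron model of $J$ can grow
when $K$ is enlarged, and it stops growing once the reduction is semi-abelian.
The total growth is the \emph{base change conductor} $c(J)$ of Chai and Yu
\cite{chai,chai-yu}. Halle and Nicaise \cite{HaNi} split it as
\[
c(J)=c_\tame(J)+c_\wild(J),
\]
where the first term is the growth along the tame extensions of $K$.

Eriksson, Halle and Nicaise \cite{EHN} express these numbers through the
unipotent rank $u$ of $J$, the Swan conductor $\Sw(C)$ of the first $\ell$-adic
cohomology group of $C$, and the combinatorics of a model. We give simpler
proofs of their two principal formulas. Theorem numbers in \cite{EHN} refer to
the arXiv version.

\subsection{}
The first formula holds for every $C$. Let $\cC$ be an sncd-model, that is, a
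regular model whose special fiber has strict normal crossings. For a node $x$ of
the reduced special fiber, let $n_x,n_x'$ be the multiplicities of the two
components through $x$, with greatest common divisor $(n_x,n_x')$. Write
$E(\cC)$ for the number of nodes, and put
\[
R(\cC)=\frac13\sum_x\frac{n_x^2+n_x'^2+(n_x,n_x')^2}{n_xn_x'}.
\]

\begin{theorem}[{\cite[Thm.~1.2]{EHN}}]\label{thm:tame}
For every sncd-model $\cC$ of $C$,
\[
c_\tame(J)=\frac u2-\frac14\bigl(R(\cC)-E(\cC)\bigr).
\]
\end{theorem}

The proof in \cite{EHN} uses the fact that $c_\tame(J)$ depends only on the
labelled dual graph, passes to characteristic zero by a theorem of Winters,
constructs a semi-stable model, and applies Deligne's Riemann--Roch theorem. We
stay on $\cC$ and observe that the numbers whose limit defines $c_\tame(J)$ are
Riemann sums of an elementary integral.

\subsection{}
The second formula is the main result of \cite{EHN}, and our main subject. An
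action of a finite group on a smooth $k$-curve is \emph{weakly ramified} if the
second ramification group at every closed point is trivial.

\begin{theorem}[{\cite[Thms.~1.5 and 11.1]{EHN}}]\label{thm:main}
Assume that $p>0$, and let $K'/K$ be a finite Galois extension whose group $G$
is a $p$-group. Suppose that $C_{K'}$ has a smooth proper model $\cZ$ to which
the action of $G$ extends, and that the action on $\cZ_k$ is weakly ramified.
Then
\[
c_\tame(J)=\frac u2\qquad\text{and}\qquad c_\wild(J)=\frac14\Sw(C).
\]
\end{theorem}

The hypothesis can also be phrased in terms of weak wild quotient singularities
on $\cZ/G$; see Remark \ref{rem:hyp}. The proof in \cite{EHN}, which is the only
earlier one we know, extends Deligne's Riemann--Roch theorem to the singular
surface $\cZ/G$. It then computes Milnor numbers with the structure theory of
Obus and Wewers \cite{ObWe}, and identifies the Swan conductor through localized
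Chern classes and Bloch's conductor formula. The tame part is found from
Theorem \ref{thm:tame}.

We use none of these results. Let $\Sigma\subset\cZ_k$ be the ramification
locus. The argument has three steps.
\begin{enumerate}
\item The set $\Sigma$ lifts to a $G$-stable union $\cS$ of sections, and
$M=H^1(\cZ,\cO(-\cS))$ has a basis that $G$ permutes freely.
\item The corresponding cohomology group of a regular model of $C$ lies between
$\Tr(M)$ and $M^G$. These two modules are equal by (1), so we need no
information about the regular model.
\item It follows that $2c(J)$ is a difference of discriminant exponents. By the
Lefschetz formula, this difference is half the Artin conductor of $J$.
\end{enumerate}
Applying the result over the tame extensions of $K$ then separates $c_\tame(J)$
from $c_\wild(J)$. The Milnor numbers studied in \cite{EHN} never appear, and we
do not reprove the results about them.

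\subsection{}
Several ingredients come from earlier work. The freeness statements on the
special fiber, Lemmas \ref{lem:local} and \ref{lem:global}, are special cases of
results of Ullom \cite{Ullom} and K\"ock \cite[Thms.~1.1 and 2.1]{Kock}; we
include proofs. The existence of the sections in (1) also follows from the
explicit resolutions in \cite{ObWe}, whereas we obtain it from a short argument
in Galois cohomology. The module $M$ is the Lie algebra of a generalized
Jacobian, and step (3) imitates the computation for induced tori
\cite{chai-yu}. Base change conductors of generalized Jacobians were studied by
Overkamp \cite{Overkamp}, and those of potentially ordinary abelian varieties by
Chai and Kappen \cite{ChaiKappen}. Our way of separating the tame part is the
one used for tori in \cite[Prop.~7.1.1.3]{HaNi}.

For Theorem \ref{thm:tame} we use the standard eigensheaf decomposition of a
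cyclic cover \cite[\S3]{EV}. The closest earlier computation is that of the
individual jumps of $J$ by logarithmic geometry in
\cite[Thm.~5.4.1]{logjumps}; see \cite{KMW} for another approach to the jumps.

\subsection{}
Section \ref{sec:prelim} lists the definitions and the classical facts that we
need. Theorem \ref{thm:tame} is proved in Section \ref{sec:tame}. Sections
\ref{sec:weak} and \ref{sec:main}, which do not depend on Section
\ref{sec:tame}, contain the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fields and conductors}

\subsubsection{}
Fix a uniformizer $\varpi$ of $R$, a separable closure $K^s$, and a prime
$\ell\neq p$. The valuation ring of a finite extension $L/K$ is denoted by
$R_L$. For $d$ invertible in $k$, the unique extension of degree $d$ is
$K(d)=K(\varpi_d)$, where $\varpi_d^d=\varpi$.

\subsubsection{}\label{sss:artin}
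Let $K'/K$ be a finite Galois extension with group $G$ and lower ramification
groups $G_i$. The Swan and Artin conductors of a finite-dimensional
$\Ql$-representation $V$ of $G$ are
\[
\Sw(V)=\sum_{i\geq1}\frac{\dim V/V^{G_i}}{[G:G_i]},\qquad
\Art(V)=\dim V/V^G+\Sw(V).
\]
Both are additive in $V$. For a subgroup $H$, the conductor-discriminant formula
says that $\Art(\Ql[G/H])$ is the valuation of the discriminant of $(K')^H/K$
\cite[VI, \S\S2--3]{Serre}.

\subsection{Models of curves}

\subsubsection{}\label{sss:surfaces}
Models are flat and proper. Every model of $C$ is dominated by a regular one,
and we can arrange that the closure of a given finite set of closed points of
$C$ is regular as well \cite[\S\S8.3, 9.2]{Liu}. If $f\colon X'\to X$ is a
proper birational morphism of excellent integral schemes of dimension two, with
$X'$ normal and $X$ regular, then
\begin{equation}\label{eq:regular}
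f_*\cO_{X'}=\cO_X\qquad\text{and}\qquad R^1f_*\cO_{X'}=0
\end{equation}
by \cite[Prop.~1.2]{Lipman}.

\subsubsection{}\label{sss:raynaud}
For a finite separable extension $L/K$, let $\Lambda_L$ be the Lie algebra of
the N\'eron model of $J_L$. It is an $R_L$-lattice in $H^1(C_L,\cO)$. Let $\cC$
be any regular model of $C_L$. Since $C$ has index one, a theorem of Raynaud
identifies $\mathrm{Pic}^0_{\cC/R_L}$ with the identity component of the N\'eron
model. In particular, $H^1(\cC,\cO_\cC)$ is torsion-free and
\begin{equation}\label{eq:raynaud}
H^1(\cC,\cO_\cC)=\Lambda_L
\end{equation}
inside $H^1(C_L,\cO)$ \cite[8.4/1 and 9.5/4]{BLR}. If $\cC$ is an sncd-model of
$C$, the abelian and toric ranks of $J$ add up to the arithmetic genus of the
reduced special fiber \cite[\S9.2]{BLR}, so that
$u=g-p_a(\cC_{k,\mathrm{red}})$.

\subsection{The base change conductor}
The N\'eron mapping property gives $\Lambda_K\otimes_RR_L\subset\Lambda_L$. Put
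\[
c(J,L)=\frac1{[L:K]}\length_{R_L}\bigl(\Lambda_L/(\Lambda_K\otimes_RR_L)\bigr).
\]
By definition, $c(J)=c(J,L)$ whenever $J_L$ has semi-abelian reduction, and
\[
c_\tame(J)=\lim_d c(J,K(d)),\qquad c_\wild(J)=c(J)-c_\tame(J).
\]
The limit is over the positive integers invertible in $k$, ordered by
divisibility; it is also the sum of Edixhoven's jumps \cite[Ch.~6]{HaNi}.
Additivity of lengths in a tower of extensions gives
\begin{equation}\label{eq:tower}
c(J,K(d))=c(J)-\frac1d\,c(J_{K(d)}).
\end{equation}

\section{The tame part of the base change conductor}\label{sec:tame}

In this section, $\cC$ is an sncd-model of $C$, with special fiber
$\cC_k=\sum_in_iE_i$ and relative canonical sheaf $\omega$. We set
\[
\Theta=\sum_iE_i,\qquad
\Delta_s=\sum_i\lfloor n_is\rfloor E_i\quad(0\leq s\leq1).
\]

\subsection{Tame base change}
Let $d$ be invertible in $k$. Choose a regular model $\cC(d)$ of $C_{K(d)}$
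dominating $\cC\times_RR[\varpi_d]$, and let $h\colon\cC(d)\to\cC$ be the
projection.

\begin{lemma}\label{lem:cyclic}
We have $h_*\cO_{\cC(d)}=\bigoplus_{j=0}^{d-1}\varpi_d^j\,\cO_\cC(\Delta_{j/d})$
and $R^1h_*\cO_{\cC(d)}=0$.
\end{lemma}

\begin{proof}
The sheaf $h_*\cO_{\cC(d)}$ is the integral closure of $\cO_\cC$ in
$K(C)(\varpi_d)$, and it is the sum of its eigensheaves under
$\Gal(K(d)/K)=\mu_d$. For $f\in K(C)^\times$, the element $\varpi_d^jf$ is
integral exactly where its $d$-th power $\varpi^jf^d$ is regular, that is, where
$\operatorname{div}(f)+\Delta_{j/d}\geq0$. This proves the first assertion.

Let $A$ be the local ring of $\cC$ at a closed point, and let
$X=\cC(d)\times_\cC\Spec A$. Write $\varpi=vx_1^ax_2^b$, where $v$ is a unit and
$x_1,x_2$ are regular parameters. Adjoining suitable $d$-th roots of $v,x_1,x_2$
to $A$ gives a regular domain $A^+$ containing $\varpi_d$. Let $X^+$ be the
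normalization of $X$ in the fraction field of $A^+$. It is proper and birational
over $\Spec A^+$, so $H^1(X^+,\cO)=0$ by \eqref{eq:regular}. The degree of
$X^+\to X$ divides $d^3$, so the trace makes $H^1(X,\cO)$ a direct summand of
$H^1(X^+,\cO)$. Hence $H^1(X,\cO)=0$.
\end{proof}

\begin{prop}\label{prop:integral}
We have
$\displaystyle c_\tame(J)=\frac12\int_0^1(\Delta_s\cdot\omega-\Delta_s^2)\,ds$.
\end{prop}

\begin{proof}
Lemma \ref{lem:cyclic} gives an exact sequence
\[
0\to\cO_\cC\otimes_RR[\varpi_d]\to h_*\cO_{\cC(d)}\to
\bigoplus_{j=0}^{d-1}\cO_{\Delta_{j/d}}(\Delta_{j/d})\to0.
\]
The first map is an isomorphism on $H^0$. By the lemma and \eqref{eq:raynaud},
on $H^1$ it is the inclusion
$\Lambda_K\otimes_RR[\varpi_d]\subset\Lambda_{K(d)}$. The adjunction formula
\cite[9.1.37]{Liu} gives
$\chi(\cO_\Delta(\Delta))=\frac12(\Delta^2-\Delta\cdot\omega)$ for
$\Delta=\Delta_s$. Therefore
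\[
c(J,K(d))=-\frac1d\sum_{j=0}^{d-1}\chi\bigl(\cO_{\Delta_{j/d}}(\Delta_{j/d})\bigr)
=\frac1{2d}\sum_{j=0}^{d-1}\bigl(\Delta_{j/d}\cdot\omega-\Delta_{j/d}^2\bigr).
\]
These are Riemann sums of a step function, and they converge to its integral.
\end{proof}

\subsection{Evaluation of the integral}
Write $\{s\}=s-\lfloor s\rfloor$. Parseval's identity for the Fourier series
$\{s\}=\frac12-\sum_{m\geq1}\sin(2\pi ms)/(\pi m)$ gives Franel's classical
formula
\begin{equation}\label{eq:franel}
\int_0^1\{as\}\{bs\}\,ds=\frac14+\frac{(a,b)^2}{12ab}\qquad(a,b\in\Z_{>0}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
By \ref{sss:raynaud} and adjunction, $2u=(\cC_k-\Theta)\cdot\omega-\Theta^2$.
Since $\int_0^1\lfloor ns\rfloor\,ds=(n-1)/2$, we get
\[
\int_0^1\Delta_s\cdot\omega\,ds=\frac12(\cC_k-\Theta)\cdot\omega
=u+\frac12\Theta^2.
\]
Next, $\Delta_s=s\cC_k-\sum_i\{n_is\}E_i$ and $\cC_k\cdot E_i=0$ for all $i$. So
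\eqref{eq:franel} gives
\[
\int_0^1\Delta_s^2\,ds
=\frac14\Theta^2+\frac1{12}\sum_{i,j}\frac{(n_i,n_j)^2}{n_in_j}\,E_i\cdot E_j.
\]
Proposition \ref{prop:integral} now yields
\[
c_\tame(J)=\frac u2+\frac1{24}\sum_{i,j}
\Bigl(3-\frac{(n_i,n_j)^2}{n_in_j}\Bigr)E_i\cdot E_j.
\]
In the last sum, each node $x$ is counted twice among the terms with $i\neq j$.
The terms with $i=j$ add up to $2\sum_iE_i^2$, which equals
$-2\sum_x(n_x/n_x'+n_x'/n_x)$ because $\cC_k\cdot E_i=0$. Hence
\[
c_\tame(J)=\frac u2+\frac1{12}\sum_x
\Bigl(3-\frac{n_x^2+n_x'^2+(n_x,n_x')^2}{n_xn_x'}\Bigr).\qedhere
\]
\end{proof}

\section{Weakly ramified actions}\label{sec:weak}

From now on, $K'/K$, $G$ and $\cZ$ are as in Theorem \ref{thm:main}. We write
$R'=R_{K'}$ and $D=\cZ_k$, and we fix a uniformizer $\pi$ of $R'$.

\subsection{Preliminaries}

\subsubsection{}
Let $P$ be a closed point of $D$, with stabilizer $G_P$ and local parameter $t$.
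A $p$-group has no non-trivial character with values in $k^\times$, so weak
ramification means that
\begin{equation}\label{eq:weak}
\ord_P(\sigma t-t)=2\qquad\text{for all }\sigma\in G_P\setminus\{1\}.
\end{equation}
In particular, $G$ acts faithfully on $D$.

\begin{remark}\label{rem:hyp}
In \cite{EHN}, the extension $K'/K$ is taken minimal, so that the action on $D$
is faithful from the outset. Then $\cZ\to\cZ/G$ is \'etale in codimension one.
By purity of the branch locus, the singular points of $\cZ/G$ are exactly the
images of the points $P$ with $G_P\neq1$. By definition, such a singularity is a
weak wild quotient singularity precisely when \eqref{eq:weak} holds at $P$
\cite[Def.~3.7 and Rem.~3.8]{ObWe}. So the two formulations of the theorem in
\cite{EHN} agree.
\end{remark}

\subsubsection{}\label{sss:groups}
Let $H$ be a subgroup of $G$. The algebra $k[H]$ is local and self-injective, so
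free, projective and injective $k[H]$-modules are the same. Every non-zero left
ideal contains a non-zero $H$-fixed vector, and hence contains
$\Tr_H=\sum_{\sigma\in H}\sigma$.

Let $A=A_1\supset A_2\supset\cdots$ be $H$-modules with $A=\varprojlim A/A_n$.
If every $A_n/A_{n+1}$ is isomorphic to a free $k[H]$-module, then successive
approximation shows that
\begin{equation}\label{eq:vanishing}
H^i(H,A)=0\qquad\text{for all }i\geq1
\end{equation}
\cite[XII, \S3, Lemma 3]{Serre}.

Finally, $\sigma(\pi)/\pi\equiv1\bmod\pi$ for all $\sigma\in G$. So if $M$ is a
torsion-free $R'$-module with a semilinear action of $H$, multiplication by
$\pi^n$ is an $H$-equivariant isomorphism $M/\pi M\to\pi^nM/\pi^{n+1}M$ for
every $n\in\Z$.

\subsection{Freeness on the special fiber}
Fix a closed point $P$ of $D$, and put $H=G_P$ and $q=|H|$. Write
$\widehat\cO_{D,P}=k[[t]]$, with maximal ideal $\fm$ and ring of invariants
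$k[[t]]^H=k[[z]]$.

\begin{lemma}\label{lem:local}
The $k[[z]][H]$-module $\fm$ is free of rank one. In particular, $\fm$ and
$k((t))/\fm$ are free $k[H]$-modules.
\end{lemma}

\begin{proof}
By \eqref{eq:weak}, the different of $k[[t]]/k[[z]]$ is $\fm^{2q-2}$. The
largest ideal whose trace lies in $z^2k[[z]]$ is therefore
$z^2\fm^{2-2q}=\fm^2$. So there is $y\in\fm$ such that $\Tr_H(y)$ does not lie
in $z^2k[[z]]=z\fm\cap k[[z]]$. The annihilator in $k[H]$ of the class of $y$ in
$\fm/z\fm$ does not contain $\Tr_H$, so it is zero. As $\fm/z\fm$ has dimension
$q$, the conjugates of $y$ form a basis of this space. By Nakayama's lemma they
form a $k[[z]]$-basis of $\fm$. For the last assertion, note that
$k((t))/\fm=\fm\otimes_{k[[z]]}\bigl(k((z))/k[[z]]\bigr)$.
\end{proof}

\begin{lemma}\label{lem:global}
Let $\Sigma$ be a non-empty finite $G$-stable set of closed points of $D$
containing all points with non-trivial stabilizer. Then $H^1(D,\cO_D(-\Sigma))$
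is a free $k[G]$-module.
\end{lemma}

\begin{proof}
Since $H^0(D,\cO_D(-\Sigma))=0$, taking principal parts gives an exact sequence
\[
0\to k(D)\to\bigoplus_{P\in D(k)}k(D)/\cO_D(-\Sigma)_P
\to H^1(D,\cO_D(-\Sigma))\to0.
\]
The summand at $P$ is free over $k[G_P]$: use Lemma \ref{lem:local} if
$P\in\Sigma$, and $G_P=1$ otherwise. So the middle term is free over $k[G]$. The
first term is free by the normal basis theorem, hence injective. Thus the
sequence splits, and the last term is projective, hence free.
\end{proof}

\subsection{Lifting the fixed points}

\begin{prop}\label{prop:section}
Every closed point $P$ of $D$ lies on a $G_P$-stable section of
$\cZ\to\Spec R'$.
\end{prop}

\begin{proof}
Keep the notation $H,q,t,\fm$, and write $B=\widehat\cO_{\cZ,P}=R'[[T]]$ with
$T$ lifting $t$. It suffices to find $b\in B$ such that the ideal $bB$ is
$H$-stable and the reduction $\bar b\in k[[t]]$ has order one. Indeed, then
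$B/bB=R'$, and $\Spec B/bB\to\cZ$ is the required section. We may assume that
$q>1$.

\smallskip\noindent
\emph{Step 1: the cocycle $\sigma\mapsto t/\sigma(t)\in k[[t]]^\times$ lifts to
a cocycle $\sigma\mapsto v_\sigma\in B^\times$.}
The obstruction lies in $H^2(H,1+\pi B)$, and we show that this group is zero.

Since $k$ is algebraically closed, the Brauer group of $(K')^H$ vanishes
\cite[X, \S7]{Serre}, so $H^2(H,K'^\times)=0$. As $H^1(H,\Z)=0$, the valuation
sequence gives $H^2(H,R'^\times)=0$. The Teichm\"uller decomposition
$R'^\times=k^\times\times(1+\pi R')$ then gives $H^2(H,1+\pi R')=0$.

The quotient $A=(1+\pi B)/(1+\pi R')$ is complete for the filtration by the
images of the groups $1+\pi^nB$; as a filtered group, it is $1+\pi TB$. Each
graded piece is the $H$-module $k[[t]]/k\cong\fm$. So $H^2(H,A)=0$ by Lemma
\ref{lem:local} and \eqref{eq:vanishing}, and therefore $H^2(H,1+\pi B)=0$.

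\smallskip\noindent
\emph{Step 2: construction of $b$.}
Let $\widetilde B$ be the $R'$-module $B$ with the semilinear action
$\sigma*f=v_\sigma\,\sigma(f)$. The map $f\mapsto\bar f/t$ identifies
$\widetilde B/\pi\widetilde B$ equivariantly with $t^{-1}k[[t]]$. Choose
elements $f_i\in\widetilde B$ lifting a $k[H]$-basis of the submodule
$\fm\subset t^{-1}k[[t]]$. The elements $\sigma*f_i$, together with $1$ and $T$,
reduce to a $k$-basis of $t^{-1}k[[t]]$. Since $\widetilde B$ is torsion-free
and $\pi$-adically complete, they form a topological $R'$-basis of
$\widetilde B$.

Let $F$ be the $\pi$-adically closed span of the $\sigma*f_i$. It is $H$-stable,
$F/\pi F\cong\fm$, and $W=\widetilde B/F$ is free of rank two over $R'$. By
Galois descent, $W\otimes_{R'}K'$ contains a non-zero invariant vector $w$. Let
$n$ be the integer with $w\in\pi^nW\setminus\pi^{n+1}W$. We have
$H^1(H,\pi^nF)=0$ by \eqref{eq:vanishing}, so $w$ lifts to an invariant element
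$\pi^nb$ of $\pi^n\widetilde B$, with $b\in B$.

The equations $v_\sigma\,\sigma(\pi^nb)=\pi^nb$ show that the ideal $bB$ is
$H$-stable. They also show that $\bar b/t\in t^{-1}k[[t]]$ is invariant.
Moreover, $\bar b/t\notin\fm$ by the choice of $n$. So the order of $\bar b/t$
is $-1$ or $0$, and it is divisible by $q>1$. It is therefore $0$, and $\bar b$
has order one.
\end{proof}

\section{The base change conductor in the weakly ramified case}\label{sec:main}

\subsection{Permutation lattices}

\subsubsection{}
Let $M$ be a finite free $R'$-module with a semilinear action of $G$. By Galois
descent, $M^G\otimes_RR'$ is a submodule of $M$ of finite colength. We put
\[
\delta(M)=\frac1{|G|}\length_{R'}\bigl(M/(M^G\otimes_RR')\bigr).
\]
For a finite $G$-set $X$, let $R'[X]$ be the free $R'$-module on $X$, with the
action $\sigma(ax)=\sigma(a)\sigma(x)$.

\begin{lemma}\label{lem:perm}
We have $\delta(R'[X])=\frac12\Art(\Ql[X])$. If $G$ acts freely on $X$, then
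$R'[X]^G=\Tr_G(R'[X])$.
\end{lemma}

\begin{proof}
We may assume that $X=G/H$. Let $x$ be the trivial coset and $L=(K')^H$. The
invariants are the sums $\sum_{\sigma\in G/H}\sigma(a)\sigma(x)$ with
$a\in R_L$, which proves the second assertion. If $(a_i)$ is an $R$-basis of
$R_L$, the map $R'[X]^G\otimes_RR'\to R'[X]$ has matrix $(\sigma(a_i))$. The
square of its determinant is the discriminant of $L/K$, so the first assertion
follows from \ref{sss:artin}.
\end{proof}

\subsubsection{}
Fix a set $\Sigma$ as in Lemma \ref{lem:global}. For one point $P$ in each orbit
of $\Sigma$, choose a section as in Proposition \ref{prop:section}. The
translates of these sections form a $G$-stable divisor $\cS\subset\cZ$. It
consists of disjoint sections, one through each point of $\Sigma$, so
$H^0(\cS,\cO_\cS)=R'[\Sigma]$. Put
\[
M=H^1(\cZ,\cO_\cZ(-\cS)).
\]
Since $H^0(D,\cO_D(-\Sigma))=0$, the $R'$-module $M$ is free, and
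$M/\pi M=H^1(D,\cO_D(-\Sigma))$. By Lemma \ref{lem:global}, this quotient has a
$k[G]$-basis. Lift that basis to $M$. By Nakayama's lemma, the translates of the
lifts form an $R'$-basis $X$ of $M$. Thus
\begin{equation}\label{eq:free}
M=R'[X],\qquad G\text{ acts freely on }X,\qquad |X|=g-1+|\Sigma|,
\end{equation}
where the last equality is Riemann--Roch on $D$.

\subsection{Comparison with a regular model}

\begin{prop}\label{prop:compare}
We have $c(J)=\delta(M)-\delta(R'[\Sigma])$.
\end{prop}

\begin{proof}
The generic fiber of $\cS$ descends to a finite reduced subscheme of $C$. By
\ref{sss:surfaces}, there is a regular model $\cC$ of $C$, dominating $\cZ/G$,
in which the closure of this subscheme is regular. The closure is then
$\Spec R'[\Sigma]^G$. Let $\cI_\cC$ be its ideal sheaf, and put
$N=H^1(\cC,\cI_\cC)$.

Let $\rho\colon\cW\to\cC$ be the normalization of $\cC$ in the function field of
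$C_{K'}$. Since $\cZ$ is the normalization of $\cZ/G$ in that field, we have an
equivariant proper birational morphism $\cW\to\cZ$. The sections in $\cS$ lift
to disjoint sections of $\cW$; let $\cI_\cW$ be the ideal sheaf of their union.
By \eqref{eq:regular} and the five lemma, $H^1(\cW,\cI_\cW)=M$. Using
\eqref{eq:raynaud} for $\cC$ and for $\cZ$, we obtain a commutative diagram with
exact rows
\[
\xymatrix@C=1.8em{
0\ar[r]&R\ar[r]\ar[d]&R'[\Sigma]^G\ar[r]\ar[d]&N\ar[r]\ar[d]^{\rho^*}
 &\Lambda_K\ar[r]\ar[d]&0\\
0\ar[r]&R'\ar[r]&R'[\Sigma]\ar[r]&M\ar[r]&\Lambda_{K'}\ar[r]&0.
}
\]
The module $N$ is torsion-free, because $R'[\Sigma]^G/R$ and $\Lambda_K$ are.
The map $\rho^*$ is injective after inverting $\varpi$, by flat base change.
Hence it is injective.

A regular function belongs to $\cI_\cC$, or to $\cI_\cW$, exactly when it
vanishes at the chosen points of the generic fiber. So the trace of the function
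field extension maps $\rho_*\cI_\cW$ into $\cI_\cC$. As $\rho$ is finite, this
gives a map $M\to N$ whose composition with $\rho^*$ is $\Tr_G$. Consequently
\[
\Tr_G(M)\subset\rho^*N\subset M^G.
\]
The outer terms are equal by \eqref{eq:free} and Lemma \ref{lem:perm}, so
$\rho^*$ identifies $N$ with $M^G$.

Now tensor the top row with $R'$. The resulting vertical maps are injective, so
their cokernels form an exact sequence. Their lengths, divided by $|G|$, are
$0$, $\delta(R'[\Sigma])$, $\delta(M)$ and $c(J)$, and the assertion follows.
\end{proof}

\subsection{The main result}
Let $V=H^1(C_{K^s},\Ql)$, so that $\Sw(C)=\Sw(V)$. By smooth and proper base
change, the Galois action on $V$ factors through $G$, and $V\cong H^1(D,\Ql)$ as
a representation of $G$. If $a$ and $r$ are the abelian and toric ranks of $J$,
then $\dim V^G=2a+r$, and $r=0$ because $J$ has potential good reduction
\cite[\S\S1--2]{SerreTate}. Hence $\dim V/V^G=2u$.

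\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sigma\in G\setminus\{1\}$. Its fixed points on $D$ lie in $\Sigma$, and
each has multiplicity two by \eqref{eq:weak}. The Lefschetz fixed point formula
\cite[VI, \S4]{Serre} therefore shows that its trace on $V$ is
$2-2|\Sigma^\sigma|$. By \eqref{eq:free}, $\sigma$ has no fixed point on $X$,
and $\dim V=2(|X|-|\Sigma|+1)$. Comparing characters, we find
\[
[V]=2\bigl([\Ql[X]]-[\Ql[\Sigma]]+[\Ql]\bigr)
\]
in the representation ring of $G$. Proposition \ref{prop:compare} and Lemma
\ref{lem:perm} now give
\begin{equation}\label{eq:total}
\begin{split}
c(J)&=\frac12\Art(\Ql[X])-\frac12\Art(\Ql[\Sigma])\\
&=\frac14\Art(V)=\frac u2+\frac14\Sw(C).
\end{split}
\end{equation}

Let $d$ be prime to $p$. The extension $K'(d)=K'K(d)$ of $K(d)$ is Galois with
group $G$. The base change of $\cZ$ to its valuation ring has the same special
fiber, with the same action. So \eqref{eq:total} applies to $C_{K(d)}$, with the
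same representation $V$ of $G$. Computing with the uniformizer $\pi^{1/d}$, we
see that the $i$-th ramification group of $K'(d)/K(d)$ is
$G_{\lceil i/d\rceil}$. The Swan conductor is thus multiplied by $d$, while
$\dim V/V^G$ is unchanged. Hence
\[
c(J_{K(d)})=\frac u2+\frac d4\Sw(C),
\]
and \eqref{eq:tower} gives $c(J,K(d))=\frac u2\bigl(1-\frac1d\bigr)$. In the
limit we obtain $c_\tame(J)=u/2$. Then $c_\wild(J)=\frac14\Sw(C)$ by
\eqref{eq:total}.
\end{proof}

\end{document}
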